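\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\z}{\mathbf z}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Point-pushing and the Poincar\'e--Hopf theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bestvina, Church and Souto showed that, for a closed surface of genus at least $2$, no finite index subgroup of the point-pushing subgroup is realized by diffeomorphisms. We deduce this directly from the Poincar\'e--Hopf theorem, with no use of flat bundles, the Milnor--Wood inequality or the circle at infinity. We also give a short proof of their version of Morita's non-lifting theorem.
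\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$ and let $\z\subset\Sigma$ be a finite set, omitted from the notation if empty. Write $\Diff_+(\Sigma,\z)$ for the group of orientation-preserving diffeomorphisms that preserve $\z$, and $\Map(\Sigma,\z)$ for its group of isotopy classes. A subgroup of $\Map(\Sigma,\z)$ \emph{lifts} if the projection
\[\Diff_+(\Sigma,\z)\to\Map(\Sigma,\z)\]
has a homomorphic section over it.

Morita \cite{Morita} discovered that $\Map(\Sigma)$ does not lift when $g$ is large. Proofs based on Thurston's stability theorem were found by Franks--Handel \cite{FH} for $g\ge3$ and by Salter--Tshishiku \cite{ST} for $g\ge2$. Markovi\'c \cite{Mark} and Markovi\'c--\v Sari\'c \cite{MS} ruled out lifts to homeomorphisms, and Chen \cite{Chen} and Chen--Salter \cite{CS} gave further proofs of that result.

With one marked point $z$, a much smaller group already fails to lift. The kernel of $\Map(\Sigma,z)\to\Map(\Sigma)$ is the image of Birman's point-pushing embedding
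\[F\colon\pi_1(\Sigma,z)\hookrightarrow\Map(\Sigma,z).\]
Our main purpose is to give an elementary proof of the following result of \cite{BCS}.

\begin{thm}[Bestvina--Church--Souto]\label{push}
If $g\ge2$ and $\Gamma\subset\pi_1(\Sigma,z)$ has finite index, then $F(\Gamma)$ does not lift to $\Diff_+(\Sigma,z)$.
\end{thm}

The idea is to push a tangent vector along with the point. Cut the cover of $\Sigma$ corresponding to $\Gamma$ into a $4h$-gon, where $h$ is its genus. A lift of $F(\Gamma)$ produces a nonvanishing vector field along the cuts. Each of the $2h$ pairs of sides contributes at most a half-turn to its winding number around the polygon. By the Poincar\'e--Hopf theorem that winding number is $2-2h$. Hence $2h-2\le h$, which is false once we pass to a cover with $h\ge3$.

The proof in \cite{BCS} extends a hypothetical action to the circle at infinity, blows up the fixed point, and compares the Euler numbers of two flat circle bundles. It then quotes the Euler number of a Fuchsian action and Milnor's inequality \cite{Milnor}. A variant sketched there uses the Earle--Schatz theorem in place of the circle at infinity, and the account in \cite{MT} also rests on Milnor's inequality. The proof below needs only isotopy extension, covering spaces and the Poincar\'e--Hopf theorem.

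The underlying obstruction is still the one found in \cite{BCS}, and our two tools have precedents. Comparing the turning along paired sides of a polygon is Benz\'ecri's method for affine surfaces (see \cite{Ben,Gol}), and using the straightest possible section to bound an index goes back to Sullivan \cite{Sul}. Winding numbers of pairs of orbits are standard in surface dynamics, as in \cite{GG}. Here they replace the blown-up disk of \cite{BCS}.

We also prove the second theorem of \cite{BCS}, which is stated there with $g\ge6$ in the closed case.

\begin{thm}[Morita's non-lifting theorem]\label{morita}
If $g\ge2$ and $\z\neq\emptyset$, then no subgroup of finite index in $\Map(\Sigma,\z)$ lifts to $\Diff_+(\Sigma,\z)$. If $g\ge4$, then $\Map(\Sigma)$ lifts neither to $\Diff_+(\Sigma)$ nor to $\Homeo_+(\Sigma)$.
\end{thm}

The passage from one marked point to several follows \cite{BCS}. For closed surfaces we shorten the argument of Chen--Salter \cite{CS}. They prove, by an induction over subsurfaces, that two centralizers generate $\Map(\Sigma,z)$. We observe that it is enough to generate a single point-push, and we exhibit one. Their result also covers $g=2,3$, which we do not treat.

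\section{Two facts about winding numbers}

Identify the universal cover of $\Sigma$ with $\R^2$ by an orientation-preserving diffeomorphism, so that $0$ lies over $z$. We regard $\gamma\in\pi_1(\Sigma,z)$ as the deck transformation for which the lift of $\gamma$ starting at $0$ ends at $\gamma(0)$.

For a path $u$ in $\R^2\setminus\{0\}$, let $\theta(u)$ be the total change of its argument. If $u$ is a loop, its winding number is $w(u)=\theta(u)/2\pi$. Call a path $u$ \emph{short} if its argument is weakly monotone and $|\theta(u)|\le\pi$. Any two nonzero vectors are joined by a short path.

\begin{lem}\label{short}
If $u$ is short and $A,B\in\GL_2^+\R$, then $|\theta(Au)-\theta(Bu)|\le\pi$.
\end{lem}

\begin{proof}
The maps $A$ and $B$ preserve the cyclic order of rays and take half-planes to half-planes. So $Au$ and $Bu$ are short and turn in the same direction as $u$. Thus $\theta(Au)$ and $\theta(Bu)$ lie both in $[0,\pi]$ or both in $[-\pi,0]$.
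\end{proof}

\begin{lem}\label{loop}
Let $\varphi_t$, $t\in[0,1]$, be a $C^1$-continuous family of lifts to $\R^2$ of diffeomorphisms of $\Sigma$, with $\varphi_0=\varphi_1=\Id$. For every loop $u$ in $\R^2\setminus\{0\}$, the loop $t\mapsto(d\varphi_t)_0\,u(t)$ has winding number $w(u)$.
\end{lem}

\begin{proof}
Put $v=u(0)$. The map $(s,t)\mapsto(d\varphi_s)_0\,u(t)$ on the unit square shows that our loop is homotopic to $u$ followed by $t\mapsto(d\varphi_t)_0\,v$. We must show that the winding number $n$ of this last loop is zero.

For $x\ne0$, the loop $t\mapsto\varphi_t(x)-\varphi_t(0)$ avoids $0$, and by connectedness its winding number is independent of $x$. Taking $x=\varepsilon v$, dividing by $\varepsilon$ and letting $\varepsilon\to0^+$, we see that this number is $n$.

Now choose a closed disk $D$ containing the loop $\varphi_t(0)$ and a deck transformation $\delta$ with $\delta(D)\cap D=\emptyset$, and take $x=\delta(0)$. By uniqueness of path lifting, $\varphi_t(x)=\delta(\varphi_t(0))$. The loops $\varphi_t(0)$ and $\varphi_t(x)$ can therefore be contracted inside the disjoint disks $D$ and $\delta(D)$, so $n=0$.
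\end{proof}

\section{Surfaces with one marked point}

Recall the definition of $F$. If an isotopy of $\Sigma$ starts at the identity and drags $z$ along a loop in the class $\gamma$, then its final map represents $F(\gamma)^{-1}$. The inverse makes $F$ a homomorphism.

Conversely, let $\psi$ be any representative of $F(\gamma)^{-1}$. Then some isotopy from $\Id$ to $\psi$ drags $z$ along any prescribed smooth loop in the class $\gamma$. Indeed, isotopy extension gives an isotopy $\psi_t$ from $\Id$ that drags $z$ along the loop. There is an isotopy $\kappa_t$ from $\Id$ to $\psi_1^{-1}\psi$ that fixes $z$, and we take $\psi_t\kappa_t$.

\begin{proof}[Proof of Theorem~\ref{push}]
Suppose that $\Phi\colon\Gamma\to\Diff_+(\Sigma,z)$ is a homomorphism such that $\Phi(\gamma)$ represents $F(\gamma)$. Let $f_\gamma$ be the lift of $\Phi(\gamma)$ to $\R^2$ that fixes $0$, and put $A_\gamma=(df_\gamma)_0\in\GL_2^+\R$. Both $\gamma\mapsto f_\gamma$ and $\gamma\mapsto A_\gamma$ are homomorphisms.

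Replacing $\Gamma$ by a subgroup of index $2$, we may assume that $S=\R^2/\Gamma$ has genus $h\ge3$. Give $S$ the usual cell structure with one vertex (the image of $0$), $2h$ smooth edges and one face. Let $Y\subset\R^2$ be the preimage of the $1$-skeleton. Lift the edges to paths $e_1,\dots,e_{2h}$, with $e_i$ running from $0$ to $\gamma_i(0)$, where $\gamma_i\in\Gamma$. Every edge of $Y$ is $\gamma e_i$ for a unique $\gamma\in\Gamma$ and a unique $i$. Lift the face to a $4h$-gon $P$ with a vertex at $0$. For each $i$, the counterclockwise loop $\partial P$ runs forwards along one translate of $e_i$ and backwards along another.

\medskip
\noindent\emph{Pushing the point.}
Choose an isotopy from $\Id$ to $\Phi(\gamma_i)^{-1}$ that drags $z$ along the projection of $e_i$, and lift it to $\R^2$ starting at $\Id$. This gives diffeomorphisms $\varphi_p$, for $p\in e_i$, with $\varphi_p(0)=p$. The last of them lifts $\Phi(\gamma_i)^{-1}$ and sends $0$ to $\gamma_i(0)$, so it is $\gamma_if_{\gamma_i}^{-1}$. Extend the family to all $p\in Y$ by
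\begin{equation}\label{eqphi}
\varphi_{\gamma p}=\gamma\,\varphi_p\,f_\gamma^{-1}\qquad(\gamma\in\Gamma).
\end{equation}
Every edge at the vertex $\gamma(0)$ assigns to it the same map $\gamma f_\gamma^{-1}$. So the family is well defined and continuous, and $\varphi_p(0)=p$ for all $p\in Y$.

\medskip
\noindent\emph{Pushing a vector.}
Fix a vector $v\neq0$. Define $u\colon Y\to\R^2\setminus\{0\}$ on $e_i$ to be a short path $u_i$ from $v$ to $A_{\gamma_i}v$, and extend it by
\begin{equation}\label{equ}
u(\gamma p)=A_\gamma\,u(p).
\end{equation}
Again the definitions agree at each vertex $\gamma(0)$, where the value is $A_\gamma v$. Now set
\[X(p)=(d\varphi_p)_0\,u(p)\in T_p\R^2=\R^2.\]
By \eqref{eqphi} and \eqref{equ} we have $X(\gamma p)=(d\gamma)_pX(p)$. Thus $X$ descends to a continuous nonvanishing vector field of $S$ along the $1$-skeleton.

\medskip
\noindent\emph{Counting turns.}
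Coning extends this field over the face with a single zero, of index $w(X|_{\partial P})$. The Poincar\'e--Hopf theorem says that the indices of a vector field on $S$ with finitely many zeros sum to $\chi(S)$. Together with Lemma~\ref{loop}, applied to the family $\varphi_p$ along $\partial P$, this gives
\[2-2h=w(X|_{\partial P})=w(u|_{\partial P}).\]
On the other hand, two paired sides $\gamma e_i$ and $\gamma'e_i$ of $P$ contribute $\theta(A_\gamma u_i)-\theta(A_{\gamma'}u_i)$ to $\theta(u|_{\partial P})$. By Lemma~\ref{short} this is at most $\pi$ in absolute value. There are $2h$ pairs, so $|w(u|_{\partial P})|\le h$. Hence $2h-2\le h$, contradicting $h\ge3$.
\end{proof}

\subsection*{Maps differentiable only at the marked point}
Proposition~3.1 of \cite{BCS} allows the $\Phi(\gamma)$ to be orientation-preserving homeomorphisms that are differentiable only at $z$. We will not need this, but it follows from the same proof with secants in place of tangent vectors.

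Replace $\R^2$ by the Klein disk, so that deck transformations take segments to segments. Define $u$ and the homeomorphisms $\varphi_p$ as before. For small $\varepsilon>0$, define a map $q$ from $Y$ to the disk by
\[q(e_i(t))=\varepsilon u_i(t)+t\big(f_{\gamma_i}(\varepsilon v)-\varepsilon A_{\gamma_i}v\big),\qquad q(\gamma p)=f_\gamma(q(p)),\]
where $t\in[0,1]$. Differentiability at $0$ gives $q/\varepsilon\to u$ uniformly on $\partial P$. So for small $\varepsilon$ the map $q$ avoids $0$, and $w(q|_{\partial P})=w(u|_{\partial P})$. The direction of $X(p)=\varphi_p(q(p))-p$ is $\Gamma$-invariant, because $\varphi_{\gamma p}(q(\gamma p))=\gamma\varphi_p(q(p))$. The proof of Lemma~\ref{loop}, applied to $(s,t)\mapsto\varphi_s(q(t))-\varphi_s(0)$ and with the limit omitted, gives $w(X|_{\partial P})=w(q|_{\partial P})$. The same contradiction follows.

\section{The proof of Theorem~\ref{morita}}

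We distinguish three cases according to the number $k$ of marked points.

\medskip
\noindent\textbf{Case 1.} $g\ge2$ and $k=1$.
\medskip

If $G\subset\Map(\Sigma,z)$ has finite index, apply Theorem~\ref{push} to $\Gamma=F^{-1}(G)$.\qed

\medskip
\noindent\textbf{Case 2.} $g\ge2$ and $k\ge2$.
\medskip

We use the construction of \cite[\S4]{BCS}. Choose a nonseparating simple closed curve $C$ through the marked points $z_1,\dots,z_k$, and identify it with $\R/\Z$ so that $z_1=0$. Some class in $H^1(\Sigma;\Z)$ takes the value $1$ on $C$, and by homotopy extension it is represented by a retraction $r\colon\Sigma\to C$. For every $x\in\Sigma$ the $k$ points
\[x,\quad r(x)+z_2,\quad\dots,\quad r(x)+z_k\]
are distinct, since the last $k-1$ lie on $C$ and $r(x)=x$ for $x\in C$. For $x=z_1$ they are the marked points. Pushing all $k$ of them as $x$ runs around a loop defines a homomorphism $\eta\colon\pi_1(\Sigma,z_1)\to\Map(\Sigma,\z)$. The class $\eta(\gamma)$ fixes every marked point, and it becomes $F(\gamma)$ when $z_2,\dots,z_k$ are forgotten.

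If a finite index subgroup $G\subset\Map(\Sigma,\z)$ had a lift, composing it with $\eta$ would give a lift of $F(\eta^{-1}(G))$ to $\Diff_+(\Sigma,z_1)$. This contradicts Theorem~\ref{push}.\qed

\medskip
\noindent\textbf{Case 3.} $g\ge4$ and $k=0$.
\medskip

We use three standard facts about Dehn twists $T_c\in\Map(\Sigma,z)$; see \cite[Chapter~3 and Fact~4.7]{FM}.
\begin{enumerate}
\item We have $fT_cf^{-1}=T_{f(c)}$, and twists about disjoint curves commute.
\item If $c$ and $c'$ cross exactly once, then $T_cT_{c'}(c)=c'$, and $T_{c'}^{\pm1}(c)$ are the two curves obtained by smoothing the crossing.
\item If $c$ and $c'$ bound an annular neighborhood of a simple loop $\ell$ through $z$, then $T_cT_{c'}^{-1}=F(\ell)^{\pm1}$.
\end{enumerate}
In the next lemma, the branched covers and the way the twist $T_{c_0}$ is isolated are due to Chen--Salter \cite{CS}. The last paragraph of the proof replaces their induction.

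\begin{lem}\label{six}
If $g\ge4$, there are $z\in\Sigma$ and $\alpha\in\Map(\Sigma,z)$ with $\alpha^6=1$ such that:
\begin{itemize}
\item $\alpha^2$ and $\alpha^3$ act nontrivially on $\pi_1(\Sigma,z)$;
\item the group $H$ generated by the centralizers of $\alpha^2$ and $\alpha^3$ contains $F(\ell)$ for some $\ell\ne1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $(m_1,m_2,\dots)$ be one of the lists $(1,1,1,3)$, $(1,1,5,5)$ and $(1,1,5,3,2)$, followed by $2n$ threes. By the Riemann--Hurwitz formula, the compact Riemann surface of
\[x^6=\prod_j(y-j)^{m_j}\]
has genus $4+3n$, $5+3n$ or $6+3n$ respectively. So we may take it to be $\Sigma$. Let $\alpha(x,y)=(e^{\pi i/3}x,y)$. Each of $y=1,2,3$ has a single preimage; call the first two $z$ and $z'$. At both of these $x$ is a local coordinate, so $\alpha$ rotates counterclockwise by $\pi/3$.

The interval $[1,2]$ lifts to six arcs $a_i=\alpha^i(a_0)$ from $z$ to $z'$, indexed modulo $6$, which are in counterclockwise order at both ends. The six lifts of $[2,3]$ leave $z'$ one in each sector between these arcs. The lift between $a_0$ and $a_1$ and the lift between $a_3$ and $a_4$ form a simple closed curve $b$, which avoids $z$ and is preserved by $\alpha^3$.

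For $i<j\le i+3$, let $c_{ij}$ be the simple closed curve obtained by pushing $a_i\cup a_j$ slightly off $z$ and off $z'$, each time into the sector running counterclockwise from $a_i$ to $a_j$. Write $c_i=c_{i,i+1}$. The curves $c_0,c_2,c_4$ are disjoint and are permuted cyclically by $\alpha^2$. The curve $b$ crosses $c_0$ once and misses $c_2$ and $c_4$. It also crosses the loop $\ell=a_0\cup a_3$ once, and $\alpha^3$ reverses $\ell$. Intersection numbers with $b$ therefore show that $\ell\neq1$, and that $\alpha^2$ and $\alpha^3$ act nontrivially on homology.

Call a curve $c$ \emph{good} if $T_c\in H$. By (1), the group $H$ permutes the good curves and contains $T_b$ and $T_{c_0}T_{c_2}T_{c_4}$. By (2), the curve
\[T_bT_{c_0}T_{c_2}T_{c_4}(b)=T_bT_{c_0}(b)=c_0\]
is good. Since $\alpha\in H$, every $c_i$ is good.

For $j=1,2$, the curves $c_{0j}$ and $c_j$ meet only along $a_j$. Traveling along $a_j$ from $z$ to $z'$, we see $c_{0j}$ arrive from the right and leave to the left, while $c_j$ does the opposite. After a small perturbation they cross once, and one smoothing of this crossing is $c_{0,j+1}$. By (2), the curve $c_{02}$ is good, and then so are $c_{03}$ and $c_{36}=\alpha^3(c_{03})$. These last two curves follow $\ell$ and pass $z$ on opposite sides. As $z'$ is not marked, they are isotopic in $\Sigma\setminus\{z\}$ to the two boundary curves of a neighborhood of $\ell$. By (3), $F(\ell)\in H$.
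\end{proof}

We finish as in \cite{CS}. Suppose that $\Psi\colon\Map(\Sigma)\to\Homeo_+(\Sigma)$ is a lift. Let $f\in\Map(\Sigma,z)$ have image $\bar f\in\Map(\Sigma)$. Since $\Psi(\bar f)$ is isotopic to a representative of $f$, it has a lift $\tilde f$ to $\R^2$ with
\[\tilde f\gamma\tilde f^{-1}=f_*(\gamma)\qquad\text{for all }\gamma\in\pi_1(\Sigma,z).\]
This lift is unique because $\pi_1(\Sigma,z)$ has trivial center. Hence $f\mapsto\tilde f$ is an action of $\Map(\Sigma,z)$ on $\R^2$. The class $F(\ell)$ is trivial in $\Map(\Sigma)$ and induces conjugation by $\ell$, so it acts as the deck transformation $\ell$.

By the theorem of Brouwer and Ker\'ekj\'art\'o (see \cite{CK}), a nontrivial orientation-preserving homeomorphism of the plane of finite order has exactly one fixed point. By Lemma~\ref{six}, this applies to $\tilde\alpha$, $\tilde\alpha^2$ and $\tilde\alpha^3$. So the fixed point of $\tilde\alpha$ is the only fixed point of $\tilde\alpha^2$ and the only fixed point of $\tilde\alpha^3$. It is therefore fixed by both centralizers, and hence by $F(\ell)\in H$. But the deck transformation $\ell\ne1$ has no fixed point. This settles Case~3 and proves Theorem~\ref{morita}.\qed

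\end{document}
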